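\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{theon}{Theorem}
\renewcommand{\thetheon}{\Alph{theon}}
\newtheorem*{defiu}{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\Z{{\mathbb Z}}
\def\O{{\mathcal O}}
\def\s{{\rm s}}
\def\Gal{{\rm Gal}}
\def\ord{{\rm ord}}
\def\Spec{{\rm Spec}}
\def\ov{\overline}

\title{Simply connected unirational surfaces without the Hilbert property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime $p$ we construct a smooth, projective, geometrically simply
connected surface over $\F_p$ which is unirational, but whose rational points
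over any infinite finitely generated field of characteristic $p$ form a thin
set. Thus the analogue of the Corvaja--Zannier conjecture is false over every
global function field, even if finite extensions of the ground field are
allowed. For every finite group $G$ we also construct a geometrically connected
$G$-torsor over a unirational variety which splits completely over each
non-constant $\F_p(t)$-point.
\end{abstract}

\section*{Introduction}

Let $X$ be a geometrically integral variety over a field $K$. A subset of $X(K)$
is called \emph{thin} if it is contained in the union of a proper closed subset
of $X$ and finitely many sets $f_i(Y_i(K))$, where each $Y_i$ is an integral
$K$-variety and $f_i\colon Y_i\to X$ is dominant, generically finite and
\emph{separable} of degree at least $2$. The variety $X$ has the \emph{Hilbert
property} if $X(K)$ is not thin, see \cite[Chapter 3]{Ser} and
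\cite[\S1.3]{FJ}. By Hilbert's irreducibility theorem, rational varieties over
infinite finitely generated fields have this property.

A conjecture of Colliot-Th\'el\`ene \cite[Conjecture 3.5.8]{Ser} implies that
unirational varieties over number fields have it too. Corvaja and Zannier showed
that non-trivial \'etale covers obstruct the Hilbert property of a smooth
projective variety over a number field. They proposed the converse
\cite[Question-Conjecture 1]{CZ}: a smooth, projective, geometrically simply
connected variety with a Zariski dense set of rational points should have the
Hilbert property.

Now let $K$ be a global function field. Demeio, Streeter and Winter \cite{DSW}
record the question whether all projective unirational varieties over a
Hilbertian field have the Hilbert property. In characteristic $p$ one has to
exclude Shioda's unirational surfaces with non-trivial fundamental group
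\cite{Shi}, since the obstruction from \'etale covers applies to them
\cite[\S1.3]{FJ}. What remains is the common special case of the two problems
above: does a smooth, projective, geometrically simply connected,
\emph{unirational} variety over $K$ have the Hilbert property, at least after a
finite extension of $K$?

We show that the answer is no, for every $K$, and already for surfaces. Let $q$
be a power of $p$, and let $Z\subset\P^2\times\P^2$ be the surface over $\F_p$
given by
\begin{equation}\label{Z}
x_0y_0^q+x_1y_1^q+x_2y_2^q=0,\qquad x_0^qy_0+x_1^qy_1+x_2^qy_2=0.
\end{equation}
It carries the involution $\tau(x,y)=(y,x)$. Let $\pi\colon Z\to X=Z/\tau$ be
the quotient map, and let $\Delta\subset X$ be its branch curve.

\begin{defiu}
Let $V$ be a variety over $\F_p$ with Frobenius endomorphism $F$. The Frobenius
orbit of a point $P\in V(K)$ is the set $\{F^j(P):j\geq0\}\subset V(K)$.
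\end{defiu}

\begin{theon}\label{A}
Let $q\geq5$ be a power of a prime $p$.
\begin{enumerate}[nosep,label=\normalfont(\roman*)]
\item The surface $X$ is smooth, projective, geometrically simply connected, and
unirational over $\F_p$. The surface $Z$ is geometrically integral, and $\pi$ is
separable of degree $2$.
\item Let $K$ be an infinite finitely generated field of characteristic $p$.
Outside finitely many Frobenius orbits, every $K$-point of $X\setminus\Delta$
lifts to a $K$-point of $Z$.
\item For every such $K$, the set $X(K)$ is Zariski dense and thin in $X_K$.
\end{enumerate}
\end{theon}

Since $X$ is simply connected, the covers which make $X(K)$ thin are ramified.
So the weak Hilbert property of \cite[\S2.2]{CZ} fails as well.

When $q$ is large with respect to $K$, the only exceptions in (ii) are constant
points, and the constant field need not be finite.

\begin{theon}\label{B}
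Let $K$ be the function field of a smooth, projective, geometrically connected
curve of genus $g$ over a perfect field $k$ of characteristic $p$. If
$q>\max(4,4g)$, then
$$X(K)=\pi(Z(K))\cup\Delta(K)\cup X(k).$$
In particular, if $k$ is algebraically closed, then $X(K)$ is thin.
\end{theon}

In higher dimension the double cover can be replaced by a cover with any Galois
group, and we can say exactly which specialisations occur.

\begin{theon}\label{C}
Let $G$ be a finite group acting faithfully on a set $I$ of cardinality
$n\geq2$. There is a $G$-torsor $\rho\colon Y^\circ\to W$ of smooth,
geometrically integral, unirational varieties of dimension $n$ over $\F_p$ with
the following properties.
\begin{enumerate}[nosep,label=\normalfont(\roman*)]
\item Every normal proper model of $W_{\ov\F_p}$ is simply connected.
\item Let $K=k(t)$, where $k$ is perfect of characteristic $p$. A continuous
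homomorphism $\varphi\colon\Gal(K^\s/K)\to G$ is the monodromy of the fibre of
$\rho$ over some point of $W(K)\setminus W(k)$ if and only if the image of
$\varphi$ fixes an element of $I$.
\item Let $K$ be an infinite finitely generated field of characteristic $p$. For
all $P\in W(K)$ outside finitely many Frobenius orbits, the monodromy of
$\rho^{-1}(P)$ fixes an element of $I$.
\end{enumerate}
\end{theon}

For $I=G$, part (ii) says that $\rho$ splits completely over every non-constant
$K$-point. For $G=S_n$ it gives a polynomial of degree $n$ over a unirational
variety, with geometric Galois group $S_n$, which has a root in $K$ at every
non-constant $K$-point.

The closest earlier work is that of Valloni \cite{V}. For $q=2$ the surface $Z$
is the supersingular K3 surface of Dolgachev and Kond\=o, and Valloni uses it to
disprove the function field analogue of Skorobogatov's conjecture on weak
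approximation. He observes that its $\F_2(t)$-points are covered by two
\emph{purely inseparable} covers \cite[Remark 1.3]{V}. This does not make them
thin: in fact $Z$ has the Hilbert property for all $q$, see Remark \ref{rem}.
Our parametrisation of $Z$ is his \cite[Lemma 2.2]{V}, with $2$ replaced by $q$.
The method of restricting curves by a differential relation and then descending
along Frobenius is classical. Church \cite{Ch} recently used it to prove that
certain simply connected surfaces are not unirational. The height estimate in
Lemma \ref{gauss} is a form of the Pl\"ucker bound for the degree of the Gauss
map, familiar from the theory of St\"ohr and Voloch \cite{SV}.

The idea of both constructions is as follows. The variety has several purely
inseparable rational parametrisations, which are permuted by a finite group.
Differentiating the equations shows that a point of large height which is not a
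$p$-th power singles out exactly one of them. The Galois action must respect
this choice. Inseparability is essential here, and our results say nothing about
number fields or about separably unirational varieties.

The paper is organised as follows. In Section \ref{1} we bound the heights of
derivatives and show that Frobenius orbits are thin. In Section \ref{2} we prove
Theorems \ref{A} and \ref{B}, and in Section \ref{3} we prove Theorem \ref{C}.

\section{Heights and derivations in positive characteristic}\label{1}

Let $k$ be a perfect field of characteristic $p$, and let $K/k$ be a finitely
generated extension of transcendence degree $m\geq1$, with separable closure
$K^\s$. Elements and points which are algebraic over $k$ are called
\emph{constant}. Fix a normal projective $k$-variety $B$ with function field
$K$, and a very ample divisor $H$ on $B$.

For a finite separable extension $L/K$, let $\nu\colon B_L\to B$ be the
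normalisation of $B$ in $L$. For a Weil divisor $D$ on $B_L$ put
$$\deg D=(D\cdot\nu^*H^{m-1})/[L:K].$$
Principal divisors have degree $0$, prime divisors have degree at least
$1/[L:K]$, and the degree is preserved by pullback to a larger field. For a
non-zero vector $x=(x_i)$ with coordinates in $L$ we write
$$\ord_D\,x=\min_i\ord_D\,x_i,\qquad h(x)=-\sum_D\ord_D\,x\cdot\deg D,$$
where $D$ runs over the prime divisors of $B_L$. The height $h(x)$ depends only
on the projective point defined by $x$, and is invariant under $\Gal(K^\s/K)$.
It is zero if this point is constant, and is at least $1/[L:K]$ otherwise.

For $a\in L$ we put $h(a)=h(1,a)$, the degree of the polar divisor $(a)_\infty$.
If $k$ is finite, then $B$ has only finitely many effective divisors of bounded
degree. Taking minimal polynomials gives the usual \emph{Northcott property}:
there are only finitely many $a\in K^\s$ of bounded degree over $K$ and bounded
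height.

Fix a $K$-basis $\partial_1,\dots,\partial_m$ of the $k$-derivations of $K$.
These extend uniquely to $K^\s$ and commute with $\Gal(K^\s/K)$. Since $k$ is
perfect, their common kernel on $L$ is $L^p$. Choose an effective divisor $E$ on
$B$ such that
$$\partial_i(\O_{B,D})\subset\O_B(E)_D$$
for all $i$ and all prime divisors $D$ of $B$, and put $c=\deg E$. From now on
$\partial$ denotes one of the $\partial_i$.

If $K=k(t)$, we take $\partial=d/dt$, so that $c=0$. If $B$ is a geometrically
connected curve of genus $g\geq1$, we take $\partial$ dual to a non-zero regular
$1$-form, so that $c=2g-2$.

The point of the next two lemmas is that the bounds do not depend on the
ramification of the field of definition. We write $x\wedge y$ for the cross
product of $x,y\in L^3$.

\begin{lem}\label{gauss}
Let $L/K$ be a separable quadratic extension with conjugation $a\mapsto\bar a$.
Let $x\in L^3$ be such that $x\wedge\bar x\neq0$ and $x\wedge\partial x\neq0$.
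Then
$$h(x\wedge\partial x)\leq4h(x)+c.$$
\end{lem}

\begin{proof}
We claim that for every prime divisor $D$ of $B_L$ we have
\begin{equation}\label{local}
\ord_D(x\wedge\partial x)+\ord_D(x\wedge\bar x)\geq
3\,\ord_D\,x+\ord_D\,\bar x-\ord_D\,\nu^*E.
\end{equation}
Let $\O$ be the local ring of $B$ at the generic point of $\nu(D)$, and let $R$
be its integral closure in $L$. Then $R$ is a semilocal principal ideal domain.
Replacing $x$ by $\lambda x$ adds $3\,\ord_D\lambda+\ord_D\bar\lambda$ to both
sides of \eqref{local}. So we can assume that the coordinates of $x$ lie in $R$
and generate the unit ideal. Then $\ord_D\,x=\ord_D\,\bar x=0$.

The $\O$-module $R/\O$ is free of rank $1$, so $R=\O\oplus\O\theta$ for some
$\theta$. Let $e\in\O$ be a local equation of $E$. The identity
$$(\theta-\bar\theta)\,\partial\theta=
\theta\,\partial(\theta+\bar\theta)-\partial(\theta\bar\theta)$$
shows that $e(\theta-\bar\theta)\partial R\subset R$. Therefore
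$$\ord_D(x\wedge\partial x)\geq-\ord_D(\theta-\bar\theta)-\ord_D\,e.$$
Each coordinate of $x\wedge\bar x$ has the form $a-\bar a$ with
$a=x_i\bar x_j\in R$, so it is divisible by $\theta-\bar\theta$. This proves
\eqref{local}.

Multiplying \eqref{local} by $\deg D$ and summing over $D$, we obtain
$$h(x\wedge\partial x)+h(x\wedge\bar x)\leq4h(x)+c.$$
The lemma follows since $h(x\wedge\bar x)\geq0$.
\end{proof}

\begin{lem}\label{der}
If $a\in K^\s$ has degree $d$ over $K$, then $h(\partial a)\leq5d\,h(a)+c$.
\end{lem}

\begin{proof}
Let $f(T)=T^d+b_1T^{d-1}+\dots+b_d$ be the minimal polynomial of $a$, with roots
$a=a_1,\dots,a_d$. Let $A$ be the least effective divisor on $B$ bounding the
poles of all the $b_i$. Its pullback to the splitting field is at most
$\sum_j(a_j)_\infty$, so $\deg A\leq d\,h(a)$. The poles of $\partial b_i$ are
bounded by $2A+E$. Differentiating $f(a)=0$ gives
$$-\partial a\cdot\prod_{j=2}^d(a-a_j)=\sum_{i=1}^d(\partial b_i)\,a^{d-i}.$$
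The poles of the right-hand side are bounded by $2A+E+(d-1)(a)_\infty$, so its
height is at most $(3d-1)h(a)+c$. The product on the left is non-zero and has
height at most $2(d-1)h(a)$. Adding these bounds proves the lemma.
\end{proof}

A Frobenius orbit can be Zariski dense, but it is always thin.

\begin{lem}\label{orbit}
Let $V$ be a geometrically integral variety of positive dimension over $\F_p$.
The Frobenius orbit of any $P\in V(K)$ is thin in $V_K$.
\end{lem}

\begin{proof}
Choose an affine open subset $U\subset V$ with $P\in U(K)$. Then $U(K)$ contains
the whole orbit. Take a non-constant $b\in\O(U)$, and a prime divisor $D$ on a
normal projective model of $V$ along which $b$ has a pole. Since $\F_p(V)$ is the
fraction field of $\O(U)$, there is a non-zero $a\in\O(U)$ such that $\ord_D\,a$
is prime to $p$. For large $N$ the function $f=ab^{pN}$ has a pole of order prime
to $p$ along $D$. As $\F_p$ is perfect, this remains true along the components
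of $D$ after any extension of the ground field. Hence
$$w^p-w=f-f(P)$$
defines a geometrically integral \'etale cover of $U_K$ of degree $p$. We have
$f(F^j(P))=f(P)^{p^j}$, so $F^j(P)$ lifts to the $K$-point with
$w=\sum_{0\leq i<j}f(P)^{p^i}$.
\end{proof}

\section{Main results}\label{2}

We begin with the geometry of $Z$ and $X$, for an arbitrary power $q$ of $p$.
For a vector $x$ we write $x^{(q)}$ for the vector with coordinates $x_i^q$.

\begin{lem}\label{lemZ}
The scheme $Z$ is a smooth, projective, geometrically integral and geometrically
simply connected surface. There is a finite, surjective, purely inseparable
morphism $S\to Z$, where $S$ is a smooth projective rational surface over $\F_p$.
\end{lem}

\begin{proof}
On $(\A^3\setminus0)^2$ the equations \eqref{Z} have differentials
$\sum y_i^q\,dx_i$ and $\sum x_i^q\,dy_i$. These are linearly independent at
every point, so $Z$ is smooth of pure dimension $2$.

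Let $S\subset\P^2\times\P^2$ be given by
$$\sum u_iy_i=0,\qquad\sum u_i^{q^2}y_i=0.$$
Substituting $x=u^{(q)}$ in \eqref{Z} gives the $q$-th power of the first of
these equations, together with the second. Thus $(u,y)\mapsto(u^{(q)},y)$ is a
finite universal homeomorphism $S\to Z$.

Over the chart $u=(1,r,s)$ we can eliminate $y_0$, and $S$ is then given in
$\A^2\times\P^1$ by
$$(r^{q^2}-r)y_1+(s^{q^2}-s)y_2=0.$$
The other charts are similar. So $S$ is the blowup of $\P^2$ along the finite
\'etale subscheme whose geometric points are $\P^2(\F_{q^2})$. In particular, $S$
is rational over $\F_p$, geometrically integral and geometrically simply
connected. A universal homeomorphism preserves irreducibility and the \'etale
fundamental group, so the lemma follows.
\end{proof}

The fixed scheme of $\tau$ is the intersection of $Z$ with the diagonal. This is
the smooth plane curve
$$\Gamma\colon\quad x_0^{q+1}+x_1^{q+1}+x_2^{q+1}=0.$$
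We have $\Delta=\pi(\Gamma)$, and $Z\setminus\Gamma\to X\setminus\Delta$ is a
$\Z/2$-torsor. The following lemma includes the case $p=2$, when $\pi$ is wildly
ramified. The argument for smoothness is the order two case of a criterion of
Kir\'aly and L\"utkebohmert \cite{KL}.

\begin{lem}\label{lemX}
The surface $X$ is smooth, projective, geometrically simply connected, and
unirational over $\F_p$.
\end{lem}

\begin{proof}
The quotient of a projective variety by a finite group is projective, and $X$ is
dominated by $S$. For the other two properties we work over $\ov\F_p$.

It is clear that $X\setminus\Delta$ is smooth. Let $A$ be the local ring of $Z$
at a closed point of $\Gamma$. The ideal of $\Gamma$ in $A$ is generated by the
elements $a-\tau a$, for $a\in A$. It is principal and $A$ is local, so it is
generated by one of them, say $\theta-\tau\theta$. For any $a\in A$ the elements
$$b=\frac{a-\tau a}{\theta-\tau\theta}\quad\text{and}\quad a-b\theta$$
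of $A$ are $\tau$-invariant. Hence $A=A^\tau\oplus A^\tau\theta$. Since the
regular ring $A$ is faithfully flat over $A^\tau$, the ring $A^\tau$ is regular.
So $X$ is smooth.

Let $X'\to X$ be a connected finite \'etale cover. By Lemma \ref{lemZ}, the map
$\pi$ lifts to a morphism $s\colon Z\to X'$. The two lifts $s$ and $s\circ\tau$
agree on $\Gamma$, so they are equal. Thus $s$ descends to a section of $X'\to X$,
and the cover is trivial.
\end{proof}

We now determine which rational points of $X$ can fail to lift to $Z$. Let $K/k$
and $c$ be as in Section \ref{1}.

\begin{prop}\label{key}
Let $P\in(X\setminus\Delta)(K)$ be a non-constant point which is not in
$\pi(Z(K))$. Then there exist a separable quadratic extension $L/K$, a
non-constant point $(x,\bar x)\in Z(L)$, and an integer $j\geq0$ such that
$P_0=\pi(x,\bar x)$ lies in $X(K)$, and
$$P=F^j(P_0),\qquad(q-4)\,h(x)\leq c.$$
\end{prop}

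\begin{proof}
The fibre $\pi^{-1}(P)$ is a non-trivial $\Z/2$-torsor over $K$. So it is
$\Spec\,L$ for a separable quadratic extension $L/K$, and conjugation acts on its
two $L$-points as $\tau$. Thus $P=\pi(\xi,\bar\xi)$ for a non-constant point
$\xi\in\P^2(L)$. We have $\xi\neq\bar\xi$ because $P\notin\Delta$.

Frobenius multiplies heights by $p$, and non-constant points of $\P^2(L)$ have
height at least $1/2$. So there is a largest $j$ for which $\xi=F^j(x)$ with
$x\in\P^2(L)$. The equations \eqref{Z} have coefficients in $\F_p$, hence
$(x,\bar x)\in Z(L)$. Its image $P_0$ is invariant under conjugation, so
$P_0\in X(K)$, and $P=F^j(P_0)$.

Represent $x$ by a vector with one coordinate equal to $1$. We have
$x\wedge\bar x\neq0$. By the maximality of $j$, some coordinate of $x$ is not in
$L^p$, so we can choose $\partial$ with $x\wedge\partial x\neq0$. The first
equation of $Z$ and its derivative are
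$$\sum x_i\,\bar x_i^{\,q}=0,\qquad\sum(\partial x_i)\,\bar x_i^{\,q}=0.$$
They show that $\bar x^{(q)}$ is proportional to $x\wedge\partial x$. By Lemma
\ref{gauss},
$$q\,h(x)=h(\bar x^{(q)})=h(x\wedge\partial x)\leq4h(x)+c,$$
which is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Part (i) follows from Lemmas \ref{lemZ} and \ref{lemX}.

For (ii) take $k=\F_p$. The algebraic closure of $\F_p$ in $K$ is finite, so $X$
has only finitely many constant $K$-points. Since $q\geq5$, the points $x$ in
Proposition \ref{key} satisfy $h(x)\leq c$, and they have degree $2$ over $K$.
By the Northcott property there are only finitely many of them, as $L$ ranges
over all separable quadratic extensions of $K$. So there are only finitely many
possible points $P_0$, which proves (ii).

The set $X(K)$ is Zariski dense because $X$ is unirational and $K$ is infinite.
By (ii) it is contained in the union of $\Delta(K)$, the set $\pi(Z(K))$, and
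finitely many Frobenius orbits. It is therefore thin, by (i) and Lemma
\ref{orbit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We have $c=\max(0,2g-2)$. Suppose that some $P\in X(K)$ lies in none of the three
sets. Proposition \ref{key} gives a point $x$ with $h(x)\geq1/2$ and
$(q-4)h(x)\leq c$. Hence $q\leq4+2c=\max(4,4g)$, contrary to assumption. If $k$
is algebraically closed, then $X(k)=\pi(Z(k))$, and the last statement follows.
\end{proof}

\begin{rem}\label{rem}
(i) The surface $Z$ has the Hilbert property over every Hilbertian field $K$ of
characteristic $p$. Indeed, a separable extension of $K(Z)$ is linearly disjoint
from the purely inseparable extension $K(S)$. So the preimage in $S(K)$ of a thin
subset of $Z(K)$ is thin, whereas $S$ is rational.

(ii) For $q\geq5$ the surface $X$ is of general type, so it is not separably
unirational. Adjunction gives $\omega_Z=\O(q-2,q-2)$. The proof of Lemma
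\ref{lemX} shows that the different of $\pi$ is $\Gamma$, so
$\pi^*\omega_X=\omega_Z(-\Gamma)$. Finally, $x_0y_1-x_1y_0$ is a non-zero section
of $\O_Z(1,1)$ vanishing on $\Gamma$, so $\pi^*\omega_X$ contains the ample sheaf
$\O(q-3,q-3)$.
\end{rem}

\section{Covers with a given Galois group}\label{3}

In this section $G$ is a finite group acting faithfully on a set $I$ of
cardinality $n\geq2$. Fix a power $Q\geq40n^3$ of $p$. In variables $t_i$, for
$i\in I$, consider the monomials
$$M_{ii}=t_i\prod_{l\neq i}t_l^p,\qquad
M_{ij}=M_{ii}\,t_j^{p^2-p}\quad(j\neq i).$$
Each variable occurs in $M_{ij}$ with exponent $1$, $p$ or $p^2$, and only $t_i$
has exponent $1$. Let $Y\subset\A^{n+n^2}$ be the $\F_p$-scheme given by
\begin{equation}\label{Y}
z_{ij}^Q-z_{ij}=M_{ij}\qquad(i,j\in I).
\end{equation}
The group $G$ acts on $Y$ by permuting the indices. Let $Y^\circ\subset Y$ be the
open subset where the $t_i$ are non-zero and pairwise distinct. Then $G$ acts
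freely on $Y^\circ$, and we let $\rho\colon Y^\circ\to W=Y^\circ/G$ be the
quotient map.

\begin{lem}\label{lemY}
The scheme $Y$ is smooth and geometrically integral of dimension $n$. There is a
dominant, purely inseparable rational map $\P^n\dashrightarrow Y$ over $\F_p$.
\end{lem}

\begin{proof}
Over $\ov\F_p$, the projection of $Y$ to the space $\A^n$ with coordinates $t_i$
is a torsor for the constant group $\F_Q^{\,n^2}$. In particular, $Y$ is smooth
of dimension $n$. The non-trivial characters of this group give the
Artin--Schreier covers
$$w^p-w=\sum\lambda_{ij}M_{ij},\qquad0\neq(\lambda_{ij})\in\F_Q^{\,n^2}.$$
The monomials $M_{ij}$ are distinct and none is a $p$-th power. On the other
hand, if $f$ is a non-constant polynomial, then the monomials of highest degree
in $f^p-f$ are $p$-th powers. So all these covers are non-trivial, and $Y$ is
geometrically connected.

Fix $i_0\in I$, and let $\kappa=\F_p(t_j:j\neq i_0)$. The equations \eqref{Y} are
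additive in $t_{i_0}$ and the $z_{ij}$. Hence the generic fibre of the projection
$Y\to\A^{n-1}$ given by the $t_j$, for $j\neq i_0$, is a closed subgroup of
$\G_{a,\kappa}^{1+n^2}$. It is smooth of dimension $1$, since it is finite
\'etale over the $t_{i_0}$-line. It is connected, since $Y$ is integral. A smooth
connected unipotent group of dimension $1$ over a perfect field is isomorphic to
$\G_a$, so our group becomes isomorphic to $\G_a$ over $\kappa^{1/p^N}$ for some
$N$. Its function field over $\kappa^{1/p^N}$ is purely transcendental over
$\F_p$, and is finite and purely inseparable over $\F_p(Y)$.
\end{proof}

We shall use the following case of a result of Koll\'ar and Szab\'o
\cite[Proposition A.2]{RY}, valid over an algebraically closed field of any
characteristic. Let $V\dashrightarrow V'$ be a rational map which is equivariant
for a finite cyclic group. If $V$ has a smooth fixed point and $V'$ is proper,
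then $V'$ has a fixed point.

\begin{lem}\label{sc}
Every normal proper variety $\ov W$ over $\ov\F_p$ which is birational to
$W_{\ov\F_p}$ is simply connected.
\end{lem}

\begin{proof}
We work over $\ov\F_p$. Let $W'\to\ov W$ be a connected Galois \'etale cover.
The composition $\P^n\dashrightarrow Y\dashrightarrow\ov W$ is defined outside a
closed subset of codimension at least $2$. By purity of the branch locus, its
domain of definition is simply connected, so the map lifts to $W'$. The function
field of $W'$ is separable over that of $W$, and $\P^n\dashrightarrow Y$ is
purely inseparable, so the lift factors through $Y$.

Thus $G$ acts on $W'$ through a surjection $G\to\Gal(W'/\ov W)$, and there is an
equivariant rational map $Y\dashrightarrow W'$. The origin is a smooth point of
$Y$ fixed by $G$. Hence every element of $G$ has a fixed point on $W'$. A deck
transformation with a fixed point is the identity, so $W'=\ov W$.
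\end{proof}

Let $K/k$ and $c$ be as in Section \ref{1}, and let
$\varphi\colon\Gal(K^\s/K)\to G$ be a continuous homomorphism. We call a point of
$Y(\ov K)$ \emph{$\varphi$-equivariant} if
$$\gamma(t_i)=t_{\varphi(\gamma)i},\qquad
\gamma(z_{ij})=z_{\varphi(\gamma)i,\,\varphi(\gamma)j}$$
for all $i,j\in I$ and $\gamma\in\Gal(K^\s/K)={\rm Aut}(\ov K/K)$. The points of
$W(K)$ whose fibre has monodromy $\varphi$, up to conjugation, are precisely the
images of the $\varphi$-equivariant points of $Y^\circ(K^\s)$.

\begin{prop}\label{key2}
Assume that the image of $\varphi$ has no fixed point in $I$. Then every
non-constant $\varphi$-equivariant point of $Y^\circ(K^\s)$ is the image, under a
power of Frobenius, of a non-constant $\varphi$-equivariant point of
$Y^\circ(K^\s)$ with $\max_jh(t_j)\leq2c$.
\end{prop}

\begin{proof}
Let $L/K$ be the finite Galois extension generated by the coordinates of the
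point. If all the $t_i$ are in $L^p$, then so are the $z_{ij}=z_{ij}^Q-M_{ij}$.
Taking $p$-th roots then gives another non-constant $\varphi$-equivariant point
of $Y^\circ(L)$. This divides $\eta=\max_jh(t_j)$ by $p$, and $\eta\geq1/[L:K]$
for a non-constant point. So after finitely many steps we reach a point with
$\partial t_i\neq0$ for some $i$ and some $\partial$. We show that this point
satisfies $\eta\leq2c$.

The element $z_{ij}$ has at most $n^2$ conjugates over $K$, and
$$Q\,h(z_{ij})=h(M_{ij})\leq p^2n\,\eta.$$
By Lemma \ref{der} and the choice of $Q$,
\begin{equation}\label{small}
h(\partial z_{ij})\leq\frac{5p^2n^3}{Q}\,\eta+c\leq\frac{p^2}{8}\,\eta+c.
\end{equation}
Differentiating \eqref{Y} gives $-\partial z_{ij}=(M_{ij}/t_i)\,\partial t_i$.
Since $\partial t_i\neq0$, we obtain
$$t_j^{p^2-p}=\frac{\partial z_{ij}}{\partial z_{ii}}\qquad(j\neq i).$$
Combining this with \eqref{small}, we get
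\begin{equation}\label{tj}
(p^2-p)\,h(t_j)\leq\frac{p^2}{4}\,\eta+2c\qquad(j\neq i).
\end{equation}

By assumption there is a $\gamma\in\Gal(K^\s/K)$ such that
$i'=\varphi(\gamma)i$ is different from $i$. We have
$\partial t_{i'}=\gamma(\partial t_i)\neq0$, so \eqref{tj} also holds for all
$j\neq i'$. Hence it holds for every $j\in I$. Since $p^2-p\geq p^2/2$, we
conclude that $\eta\leq p^2\eta/4\leq2c$.
\end{proof}

In the opposite direction we have the following.

\begin{prop}\label{conv}
Assume that the image of $\varphi$ fixes $i_0\in I$. Then $Y^\circ(K^\s)$
contains a non-constant $\varphi$-equivariant point.
\end{prop}

\begin{proof}
By Galois descent, the $\varphi$-equivariant tuples $(t_j)_{j\neq i_0}$ form a
$K$-vector space which spans $(K^\s)^{n-1}$. Since $K$ is infinite, there is such
a tuple with non-zero and pairwise distinct entries. Multiplying it by a suitable
element of $K^\times$, we can assume that it is non-constant.

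As in the proof of Lemma \ref{lemY}, the fibre of $Y$ over this tuple is a smooth
closed subgroup of $\G_{a,K^\s}^{1+n^2}$, finite \'etale over the
$t_{i_0}$-line. The Galois action twisted by $\varphi$ preserves this subgroup
and its group law. So it descends to a smooth unipotent $K$-group $U$ of
dimension $1$. The points of $U$ over the perfect closure of $K$ are the
$\varphi$-equivariant $\ov K$-points of the fibre.

Over the perfect closure the identity component of $U$ is $\G_a$, so there are
infinitely many such points. All but finitely many of them lie in $Y^\circ$.
Applying a high power of Frobenius to one of these gives a non-constant
$\varphi$-equivariant point of $Y^\circ(K^\s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{lemY}, the varieties $Y^\circ$ and $W$ are smooth, geometrically
integral and unirational over $\F_p$. Part (i) is Lemma \ref{sc}.

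Let $K=k(t)$, so that $c=0$. A non-constant point of $Y^\circ(K^\s)$ has
$\max_jh(t_j)>0$. Hence Proposition \ref{key2} shows that there is no
non-constant $\varphi$-equivariant point unless the image of $\varphi$ fixes an
element of $I$. Together with Proposition \ref{conv} this proves (ii).

For (iii) take $k=\F_p$. The variety $W$ has only finitely many constant
$K$-points. The coordinates $t_j$ of an equivariant point have degree at most $n$
over $K$, and they determine the $z_{ij}$ up to finitely many choices. By the
Northcott property, as $\varphi$ varies there are only finitely many equivariant
points of $Y^\circ(K^\s)$ with $\max_jh(t_j)\leq2c$. By Proposition \ref{key2},
the Frobenius orbits of their images in $W(K)$ contain every non-constant point
whose monodromy has no fixed point in $I$.
\end{proof}

\begin{thebibliography}{DSW}

\bibitem[Ch]{Ch} B.~Church, \emph{Obstructions to unirationality for
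product-quotient surfaces over $\ov\F_p$}, arXiv:2508.14876.

\bibitem[CZ]{CZ} P.~Corvaja and U.~Zannier, \emph{On the Hilbert property and the
fundamental group of algebraic varieties}, Math. Z. \textbf{286} (2017),
579--602.

\bibitem[DSW]{DSW} J.~Demeio, S.~Streeter and R.~Winter, \emph{Hilbert property
for low-genus families and degree-one del Pezzo surfaces}, arXiv:2510.13967.

\bibitem[FJ]{FJ} A.~Fehm and A.~Javanpeykar, \emph{Hilbert properties of
varieties}, arXiv:2511.18431.

\bibitem[KL]{KL} F.~Kir\'aly and W.~L\"utkebohmert, \emph{Group actions of prime
order on local normal rings}, Algebra Number Theory \textbf{7} (2013), 63--74.

\bibitem[RY]{RY} Z.~Reichstein and B.~Youssin, \emph{Essential dimensions of
algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by
J.~Koll\'ar and E.~Szab\'o, Canad. J. Math. \textbf{52} (2000), 1018--1056.

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Topics in Galois theory}, 2nd ed.,
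A~K~Peters, 2008.

\bibitem[Shi]{Shi} T.~Shioda, \emph{On unirationality of supersingular surfaces},
Math. Ann. \textbf{225} (1977), 155--159.

\bibitem[SV]{SV} K.-O.~St\"ohr and J.~F.~Voloch, \emph{Weierstrass points and
curves over finite fields}, Proc. London Math. Soc. (3) \textbf{52} (1986),
1--19.

\bibitem[V]{V} D.~Valloni, \emph{The Brauer--Manin obstruction to weak
approximation on a constant K3 surface}, arXiv:2611.33908.

\end{thebibliography}

\end{document}
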